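# Distance 22 suffices in Albertson's list precolouring problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give each vertex of a planar graph a list of five colours, and precolour a set of vertices that are pairwise at distance at least 22. We prove that the precolouring extends to a proper colouring from the lists. The best previous bound, due to Dvořák, Lidický, Mohar and Postle, was 20780.

## 1. Introduction

Graphs are finite and simple. Colourings are proper and are chosen from the given lists.

Thomassen [7] proved that planar graphs are 5-choosable. Albertson [1] asked whether there is a $d$ such that this remains true when vertices at pairwise distance at least $d$ are precoloured. The following is known.

- Tuza and Voigt [8] showed that $d\ge5$ is necessary.
- Axenovich, Hutchinson and Lastrina [2] proved extendability under two structural hypotheses. No 3- or 4-cycle may separate the precoloured vertices, and a reduced graph must contain a suitable Steiner tree whose branches have length at least 90.
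- Dvořák, Lidický, Mohar and Postle [3] answered the question, with $d=20780$.
- Postle and Thomas [5, 6] proved more general theorems, for surfaces and for many special faces. To my knowledge these do not improve the value 20780.

We reduce the distance to 22, with no structural hypothesis.

**Theorem 1.** *Let $G$ be a planar graph and $X$ a set of vertices at pairwise distance at least $22$. If the vertices of $X$ have lists of size one and all other vertices have lists of size at least five, then $G$ is colourable.*

The optimal distance therefore lies between 5 and 22; we do not determine it. We prove a stronger statement, which also contains Thomassen's theorem. A vertex or edge of a plane graph is *outer* if it is incident with the outer face.

**Theorem 2.** *Let $G$ be a plane graph and $W$ a set of outer vertices. Let $P\subseteq W$ consist of at most one vertex, or of the two ends of an outer edge. Let $X$ be a set of vertices at pairwise distance at least $22$ and at distance at least $7$ from $W$. Suppose that*

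- *$|L(v)|=1$ on $P\cup X$, and the lists on $P$ are distinct;*
- *$|L(v)|\ge3$ on $W\setminus P$;*
- *$|L(v)|\ge5$ elsewhere.*

*Then $G$ is $L$-colourable.*

**Method.** We run Thomassen's induction until it is stopped by a vertex $x\in X$. We then colour and delete a thin connected set that joins the precoloured edge to $x$. Reducing to a single precoloured vertex is also the plan of [3]. Colouring a shortest path so that its neighbours keep three colours, and widening the path where necessary, comes from [2].

The deletion leaves two lists of size two. When there are no further precoloured vertices, Postle and Thomas [4] showed that such a graph is colourable. Our main new tool, Lemma 6, is a local version of their theorem. It changes lists only near a prescribed boundary path, and so does not disturb the rest of $X$. Its proof borrows from [4] the device of reserving two colours for a boundary path. No outside result is assumed below.

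For a cycle $K$, let $G\langle K\rangle$ be the subgraph in the closed disc bounded by $K$. A *near-triangulation* is a 2-connected plane graph whose bounded faces are triangles.

## 2. A minimal counterexample

Call an instance of Theorem 2 *normal* if $G$ is a near-triangulation with outer cycle $C$, $W=V(C)$, and $P=\{p_1,p_2\}$.

**Lemma 3.** *If there is a counterexample, there is a normal one in which $X$ is no larger.*

*Proof.* Pass to an uncolourable component. If $P=\emptyset$, attach a path of length 22 to an outer vertex and precolour its far end. If now $|P|=1$, attach a differently precoloured leaf to that vertex. Add the newly precoloured vertices to $P$ and $W$.

In the outer walk, select one traversal of $p_1p_2$ and one occurrence of each other vertex of $W$. Join consecutive selected occurrences, except across that traversal, by new paths of length 22 in the outer face. The outer face is now bounded by a cycle through $W$ and $p_1p_2$, at distance at least 7 from $X$.

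In each bounded face with a boundary walk of length $k$, insert $k$ concentric $k$-cycles. Regard the walk as cycle 0, and join vertex $i$ of cycle $j$ to vertices $i$ and $i+1$ of cycle $j-1$. Add a centre adjacent to the last cycle.

This creates no shortcut. Indeed, put vertex $i$ of cycle $j$ at position $i+j/2$ modulo $k$. Every edge avoiding the centre changes the position by at most 1, and the centre is at distance more than $k$ from the walk. Give the remaining new vertices lists of size five. ∎

Suppose Theorem 2 is false. Choose a normal counterexample with $|X|$ minimum and then $|V(G)|$ minimum. We may assume that the lists outside $V(C)\cup X$ have size exactly five. Let $b',p_1,p_2,b$ be consecutive on $C$.

**Lemma 4.** *$C$ has no chord, and some $x\in X$ is at distance exactly $7$ from both $b$ and $b'$.*

*Proof.* Given a chord, colour the side containing $p_1p_2$, and then the other side with the chord precoloured. So there is no chord. Clearly $G$ is not a triangle.

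Suppose $b$ is at distance at least 8 from every vertex of $X$. Choose a 2-set $S\subseteq L(b)\setminus L(p_2)$. Delete $b$ and remove $S$ from the lists of its neighbours off $C$. The result is a smaller normal instance, and its colouring extends to $b$ using $S$.

Hence $b$, and likewise $b'$, is at distance 7 from a vertex of $X$. It is the same vertex, since $7+3+7<22$. ∎

Fix this $x$ and put $X'=X\setminus\{x\}$. The *level* $\lambda(v)$ is the distance in $G$ from $v$ to $x$. A vertex is *safe* if its distance in $G$ from $X'$ is at least 7. All vertices of $C$, and all vertices of level at most 15, are safe. The minimality of $|X|$ gives:

> **(T)** Let $J\subseteq G$ have lists in which the vertices of $X'$ keep their colours. Suppose every other vertex with fewer than five colours is safe and outer in $J$. Suppose all such vertices have at least three colours, except possibly one precoloured vertex or the ends of one properly precoloured outer edge. Then $J$ is colourable.

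This also handles a precoloured safe outer triangle: give its third vertex the list of the three colours used on the triangle.

Giving $x$ five colours and applying (T), we obtain a colouring $\varphi$ of $G-x$. A cycle is *enclosing* if $x$ lies in its open interior. Since $G$ is uncolourable,

$$\text{for every enclosing cycle }K,\quad \varphi|_K\text{ does not extend to }G\langle K\rangle. \tag{1}$$

Every enclosing cycle has a vertex of level at most 7. Enclosing triangles are nested, since two triangles cannot cross.

**Lemma 5.**

(a) *A non-enclosing triangle with levels at most $15$ bounds a face.*

(b) *A non-enclosing $4$-cycle with levels at most $9$ has a chord.*

*Proof.* (a) Otherwise delete its interior, colour the rest by minimality, and extend by (T).

(b) A chordless 4-cycle has a vertex inside. Delete its interior and add a diagonal whose ends differ in level by at most 1; one of the two diagonals qualifies. Distances from $x$ do not decrease. The cycle is at distance at least 13 from $X'$, so the other distance conditions also persist. Colour the new graph by minimality.

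To extend the colouring inside the 4-cycle, delete two consecutive vertices of it and remove their colours from their neighbours inside. Then apply (T) with the other two vertices precoloured. ∎

## 3. A local theorem on two flaws

A *patch* is a subgraph $J\subseteq G$, with lists, such that:

- every bounded face of $J$ is a triangle;
- every outer vertex is safe and has at least three colours;
- every inner vertex is a precoloured vertex of $X'$ or has at least five colours.

A component of a patch is a patch, as is a side of a cut vertex or of a chord. We also get a patch by deleting outer vertices whose neighbours are safe and removing at most two colours from each of their inner neighbours.

A *vertex flaw* forbids one colour at an outer vertex, called its *site*. An *edge flaw* forbids at most two colourings of the ends of an outer edge.

**Lemma 6.** *Let $J$ be a patch with flaws $f_1,f_2$. Let $A$ be a path of outer edges from a vertex of $f_1$ to a vertex of $f_2$. Call a vertex of $A$* tight *if it has exactly three colours and is not the site of a vertex flaw. Suppose that, for some integer $i\ge0$:*

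- *$A$ has at most $2^{i+1}$ tight vertices;*
- *every vertex within distance $1$ of $A$, or within distance $i+2$ of a tight vertex, is safe (distances being taken in $G$).*

*Then $J$ has a colouring that respects both flaws.*

*Proof.* Take a counterexample, over all $i$, that minimises first $|V(J)|$, then the number of edge flaws, and then the length of $A$. Only the first vertex of $A$ belongs to $f_1$, and only the last belongs to $f_2$. We may assume that outer vertices off $A$ have exactly three colours.

**Step 1: first reductions.** The flaws do not both lie on one vertex or on one outer edge. Otherwise that vertex or edge has a colouring respecting both, and (T) extends it. To see that the colouring exists, note that an outer edge has at least six colourings, at least four of which respect a given vertex flaw. The case of two vertex flaws is immediate.

By (T), $J$ is connected. Suppose a cut vertex $s$ splits it into $J_1$ and $J_2$. If both flaws lie in one part, use minimality there and (T) in the other part. Otherwise we may assume that $f_j$ lies in $J_j$ and that $s$ is not a site. Apply minimality to $J_1$ with a second flaw at $s$. It shows that, of any two colours of $s$, one extends to $J_1$ respecting $f_1$. So at most one colour of $s$ fails. Forbid it and apply minimality to $J_2$. This colours $J$.

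Thus $J$ is 2-connected. Let $D$ be its outer cycle.

Consider an edge flaw on $ay$, with $a\in A$ and $y\notin A$. If $|L(a)|\ge4$, delete one offending colour of $a$ and forbid the other. This replaces the edge flaw by a vertex flaw. Hence $a$ is tight.

If all the forbidden colourings agree at $a$, or all agree at $y$, we can again substitute a vertex flaw. In the second case we extend $A$ to $y$, whose neighbours are safe because $a$ is tight. After renaming colours, every edge flaw therefore has the form

$$L(a)=\{1,2,3\},\qquad (a,y)\ne(1,\gamma_1),(2,\gamma_2),\qquad\gamma_1\ne\gamma_2, \tag{2}$$

where both forbidden colourings are proper.

**Step 2: pivots.** A *pivot* of an edge flaw is either of its ends, and the other end is the *partner*. A pivot of a vertex flaw is a neighbour on $D$ of the site, and the site is the partner.

For every colour of a pivot, its partner has a compatible colour that respects the flaw. Moreover, all but at most two colours $\gamma$ of a pivot are *harmless*, meaning that the flaw can be ignored once the pivot is coloured $\gamma$. For an edge flaw this follows from (2). For a vertex flaw, fix a set $S$ of two permitted colours at the site. If $\gamma\notin S$, give the site the list $S\cup\{\gamma\}$.

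The flaws have no common pivot. Otherwise give it a colour harmless for $f_1$, colour its partner for $f_2$, and apply (T). Together with Step 1, this shows that the flaws are vertex-disjoint, and that no site is adjacent on $D$ to a vertex of the other flaw.

**Step 3: chords.** Suppose both flaws lie on one side of a chord. Colour that side by minimality, shortening $A$ along the chord if necessary, and then use (T) on the other side. So every chord separates the flaws. It follows that every chord has exactly one end on $A$, and that no site is an end of a chord.

Suppose $st$ is a chord and $s$ is a pivot of $f_1$. Let $J_j$ be the side containing $f_j$. If $s$ has a harmless colour, then every compatible colour of $t$ extends to $J_1$, by (T).

If $s$ has another colour $\gamma$, colour its partner so as to respect $f_1$. For any two colours $\delta,\delta'\ne\gamma$ of $t$, apply (T) to $J_1$ with the list $\{\gamma,\delta,\delta'\}$ at $t$. This shows that at most one compatible colour of $t$ fails.

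So at most two colourings of $st$ fail to extend to $J_1$. Regard them as an edge flaw of $J_2$ and use minimality. This contradiction shows that no pivot is an end of a chord.

**Step 4: a two-coloured start.** Let $a$ be the first vertex of $A$. Let $y$ be its neighbour on $D$ other than the second vertex of $A$. We find a 2-set $S$ and either $(M_0,g)=(a,y)$ or $(M_0,g)=(ya,y^+)$, where $y^+$ is the other neighbour of $y$ on $D$, such that:

> $(*)$ The lists on the path $M_0$ contain $S$. Each colour of $g$ is incompatible with at most one of the two $S$-colourings of $M_0$. Each of these two colourings is incompatible with at most one colour of $g$.

Here "incompatible" means improper or forbidden by $f_1$.

For a vertex flaw, take $M_0=a$ and two permitted colours. Now consider an edge flaw (2). If $3\notin L(y)$, colour $a$ with 3 and delete it. Remove 3 from its inner neighbours, forbid 3 at the next vertex of $A$, and use minimality. So $3\in L(y)$. Up to symmetry there are three cases.

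- If $1,2\notin L(y)$, take $M_0=a$ and $S=\{1,2\}$.
- If $L(y)=\{1,2,3\}$, one of its three 2-subsets $S$ has neither ordering forbidden. Take $M_0=ya$.
- Suppose $1\notin L(y)$ and $2\in L(y)$. If $\gamma_1\ne3$, take $M_0=a$ and $S=\{1,3\}$. If $\gamma_1=3$, take $M_0=ya$ and $S=\{2,3\}$.

By Step 2, $g\notin A$. By Step 3, no vertex of $M_0$ is an end of a chord.

**Step 5: extending the start.** Extend $M_0$ along $A$ to a maximal path $M$, adding only internal vertices of $A$ that are tight, have $S$ in their lists, and are not ends of chords. Let $d$ be the next vertex of $A$.

To *reserve* $M$ means to delete it and remove $S$ from the lists of its inner neighbours. By $(*)$, a colouring of the remainder extends to $M$, respecting $f_1$, provided $d$ has a colour outside $S$.

If $|L(d)\setminus S|\ge2$, reserve $M$. Give $d$ the list $L(d)\setminus S$ together with one forbidden colour, and use minimality. Hence $L(d)=S\cup\{\alpha\}$ for some $\alpha\notin S$.

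Suppose $d$ is the last vertex of $A$. Unless $f_2$ is a vertex flaw forbidding $\alpha$, reserve $M$ and precolour $d$ with $\alpha$. If $f_2$ is an edge flaw, precolour its other end suitably as well. Then apply (T). In the exceptional case, reserve $M+d$, precolour the next vertex of $D$ outside $S$, and apply (T).

Therefore $d$ is tight and is an end of a chord.

**Step 6: halving.** Steps 4 and 5 apply from the other end of $A$ too. Each of the two resulting segments of $A$ stops at the first chord end it meets, so they share at most one vertex. By symmetry we may assume that $M+d$ contains $k\le2^i$ tight vertices.

Every vertex of $M+d$ except possibly the first is tight, so this path has at most $k$ edges. If $k=1$, then $f_1$ is a vertex flaw with pivot $d$, contrary to Step 3. Thus $i\ge1$.

Choose a chord $dt$ whose side $J_1$ containing $f_1$ is minimal. The outer cycle of $J_1$ contains $g,M,d,t$ consecutively, possibly with $g=t$, and it has no chord with an end in $M+d$. We show that at most two colourings of $dt$ fail to extend to $J_1$ respecting $f_1$. As in Step 3, this finishes the proof.

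If $d$ has colour $\alpha$, reserve $M$ and apply (T). No such colouring fails.

Now give $d$ a colour $s\in S$, and colour $M+d$ from $S$. Delete this path from $J_1$, and remove from each inner vertex the colours of its deleted neighbours. By $(*)$, a vertex flaw at $g$ ensures compatibility at that end. Given two colours $\delta,\delta'\ne s$ of $t$, assign $t$ the list $\{s,\delta,\delta'\}$ and forbid $s$. It suffices to colour this smaller patch, for then at most one colour of $t$ fails for each $s\in S$.

The neighbours of $M+d$, taken in order, form a walk of outer edges of the new patch from $g$ to $t$. Let $A'$ be a $g$–$t$ path in this walk. A tight vertex of $A'$ has at least two neighbours in $M+d$.

If $g=t$, there are no tight vertices. Otherwise let $A'$ have $n$ internal vertices, of which $m$ are tight. The cycle formed by $A'$ and $g,M,d,t$ has at most $n+k+3$ vertices, and it has at least $n+m$ chords drawn inside it. Hence $m\le k\le2^i$.

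Every vertex of $A'$ is within distance 2 of an old tight vertex. Its neighbours are therefore safe, since $3\le i+2$. Every new tight vertex is adjacent to an old one, so all vertices within distance $i+1$ of it are safe. Minimality now applies, with $i-1$ in place of $i$. ∎

## 4. Cutting towards $x$

### Holes and regions

A *hole* consists of an enclosing cycle $R$ and a nonempty set $F\subseteq V(R)$ whose lists are reduced to four colours. We require that every colouring of $R$ from the reduced lists extends to $G\langle R\rangle$. We use two kinds.

**The basic hole.** If some enclosing triangle contains a neighbour of $x$, let $R$ be the outermost such triangle. Otherwise let $R$ be the cycle of neighbours of $x$. In that case $R$ has length at least four, and it is induced by Lemma 5(a). Put $F=N(x)\cap V(R)$, and reduce the lists on $F$ so that they avoid the colour of $x$.

This is a hole. In the triangle case, delete $x$ and one vertex of $F$, remove their colours from their neighbours inside $R$, and apply (T) with the rest of $R$ precoloured. The other case is immediate.

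**A pinned hole.** This is a hole in which $R$ is a triangle with levels at least 2, and $F=\{a\}$ with $\lambda(a)\le3$.

A *region* consists of an enclosing cycle $C'$ and a basic or pinned hole in $G\langle C'\rangle$, with $F\cap V(C')=\emptyset$. Let $G'$ be $G\langle C'\rangle$ with the interior of $R$ deleted and the lists on $F$ reduced. We require that $G'$ has no enclosing triangle except possibly $R$ and $C'$. Within a region, $L$ denotes the reduced lists.

By Lemma 5(a), every triangle of $G'$ with levels at most 15 bounds a face of $G'$. We use the following consequences freely, always at levels below 15. Adjacent vertices have at most two common neighbours. The ends of an edge of $C'$ have at most one common neighbour off $C'$, and likewise for $R$.

A *parent* of $v$ is a neighbour of level $\lambda(v)-1$; within a region, we mean a neighbour in $G'$. A vertex of level at least 2 that is no higher than any vertex of $C'$ has a parent in $G'$, except possibly when it lies on the cycle of a pinned hole.

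A parent of $v$ is *extreme* if it is adjacent to at most one other parent of $v$. In every use below, $v$ has a neighbour that is not a parent, so its parents induce disjoint paths. Hence $v$ has an extreme parent, and it has at least two if it has more than one parent.

For the basic hole, **a vertex $v$ of level 2 has one parent or two adjacent parents.** Any two parents are adjacent, by Lemma 5(b) applied to a 4-cycle through $x$ and $v$. Three parents would form $R$, and then $v$ and two of them would form an enclosing triangle outside $R$.

### Cuts

A *cut* in a region consists of a coloured set $H$ and a disjoint set $Z$ of *deferred* vertices off $C'$. Put $K=H\cup Z$. A vertex of $G'$ is *free* if it lies outside $K\cup V(C')$. Its *residual list* is its list minus the colours of its neighbours in $H$. We require the following.

1. $G'[K]$ is connected, has levels at most 8, and meets $C'$ in a nonempty subpath.
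2. One of two alternatives holds.
   - The cut is *anchored*: the rest of $C'$ is one edge, the *anchor*, precoloured compatibly with $H$.
   - The cut is *open*: the rest of $C'$ is a nonempty subpath $B$ of $C$ with lists of size at least three, and the only edges between $B$ and $K$ are two edges of $C'$.
3. Every residual list has at least three colours.
4. Every extension of the given colouring to $G'-Z$ extends to $Z$.

A free vertex is *tight* if its residual list has size three. A colour is *available* at a vertex if it is in its list and is not used on a neighbour in $H$ or in the anchor. A vertex with four available colours can *save* a tight neighbour by taking a colour outside that neighbour's residual list.

The cut is *complete* if $K$ meets $F$, or if $|F|\le2$ and every vertex of $F$ has a neighbour in $K$.

**Lemma 7.** *The colouring of a complete anchored cut extends to $G\langle C'\rangle$. So does that of a complete open cut, provided $|H|\le13$ and $H$ has at most one vertex of level $2$ and at most three of level $1$.*

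*Proof.* It suffices to colour $J=G'-K$, using residual lists on the free vertices. All faces incident with $K$ merge into the outer face. Hence every vertex of $J$ that lies in $F$ or has a neighbour in $K$ is outer. The newly outer vertices have level at most 9. For an anchored cut, apply (T).

For an open cut, $J$ is a patch. At the two ends of $B$, put vertex flaws forbidding the colours of the adjacent vertices of $H$. The outer walk runs along $B$ and returns through vertices of level at most 9. Let $A$ be a path between the ends of $B$ in this return walk.

We count the tight vertices of $A$. If there are any, then $A\cup B$ is a cycle with $H$ outside it. Suppose $m$ of them lie outside $F$. Join each of these to two of its neighbours in $H$ and to one new vertex inside the cycle. The resulting graph is planar and bipartite, so
$$3m\le2(m+|H|+1)-4 .$$
Thus $m\le24$. At most $3\cdot2+2=8$ vertices of $F$ have a neighbour in $H$. So $A$ has at most 32 tight vertices. Lemma 6 applies with $i=4$, because vertices of level at most $9+6=15$ are safe. ∎

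### Ports

A cut is a *port of level $j$* with *tip* $v\in H$ if:

- $\lambda(v)=j$, and $j\le6$ if the cut is open;
- all other vertices of $K\cup V(C')$ have level greater than $j$, except that anchor vertices may have level $j$;
- at most one vertex of level $j$ is tight, and none is tight if an anchor vertex has level $j$.

To *complete* a port is to enlarge it to a complete cut using vertices of level below $j$. In the open case such vertices have no neighbour in $B$.

**The descent step.** Let $j\ge3$, and let $v'$ be an extreme parent of the tip $v$. If there is a tight vertex of level $j$, then $v'$ has four available colours, and we colour $v'$ so as to save it. Otherwise $v'$ has at least two available colours, and we use any of them.

A free vertex of level $j-1$ now has no neighbours in $H$ except possibly $v$ and $v'$. At most one has both, since $v'$ is extreme. So we obtain a port of level $j-1$ or, if we have reached a neighbour of the vertex $a$ of a pinned hole, a complete cut.

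**Lemma 8.** *Consider a region with the basic hole.*

(a) *Take a port of level $2$ with tip $v$, in which no free vertex of level $2$ has a neighbour in $H\setminus\{v\}$. It can be completed if $v$ has one parent, or $|F|\ne3$, or no anchor vertex has level $2$.*

(b) *A port of level $3$ whose tip has only one parent can be completed.*

(c) *Take a port of level $3$ with tip $v_3$, and an extreme parent $v_2$ of $v_3$ that has no tight neighbour. Suppose that $v_2$ has one parent, or $|F|\ne3$, or $v_2$ has no neighbour in an anchor. Then the port can be completed unless $v_3$ has one particular colour. That colour depends only on $v_3$, $v_2$ and the lists.*

*Proof.* (a) If $|F|\le2$ and $v$ is adjacent to all of $F$, the cut is already complete.

If $v$ has one parent or $|F|\ge4$, colour all its parents. Every other vertex of level at most 2 is adjacent to at most one of them. In particular, the anchor removes at most two colours in total from their residual lists, so they can be coloured. Free vertices of level 2 lose at most two colours, and those of $F$ lose at most one.

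It remains to treat $F=\{f,f',f''\}$, where $f,f'$ are the parents of $v$ and no anchor vertex has level 2. Colouring all of $F$ works unless some free vertex $y$ is adjacent to $v$, $f''$ and, say, $f$. In that case the neighbours of $f$ are exactly $v,y,f',f''$.

Choose three residual colours at each of $f$ and $f'$. If the two sets differ, colour $f$ outside the set chosen at $f'$. If they agree, colour $f''$ outside the common set and defer $f$. It keeps three colours and has only two uncoloured neighbours.

(b) Take a descent step and apply (a).

(c) If $|F|\le2$ and $v_2$ is adjacent to all of $F$, just colour $v_2$. Otherwise let $w$ be the parent of $v_3$ adjacent to $v_2$, if there is one. It is adjacent to at most one parent of $v_2$.

Suppose $v_2$ has one parent or $|F|\ge4$. We colour $v_2$ and all its parents. As in (a), only $w$ can be left with fewer than three colours, and only if it is adjacent to a parent $f$ of $v_2$. There is no danger unless the colour $\gamma$ of $v_3$ belongs to $L(w)$. In that case we first colour $f$ outside $L(w)\setminus\{\gamma\}$. This is possible unless $L(f)=L(w)\setminus\{\gamma\}$, which holds for at most one $\gamma$.

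Next colour $v_2$, which has at most four coloured neighbours. Finally colour its remaining parents.

Now suppose $|F|=3$ and $v_2$ has two parents $f,f'$, named so that $w$ is not adjacent to $f$. Fix $\beta\in L(v_2)\setminus L(f')$. Unless $v_3$ has colour $\beta$, colour $v_2$ with $\beta$ and then colour $f$. Free vertices of $F$ lose at most one colour, and those of level 2 lose at most two. ∎

**Lemma 9.** *The following ports can be completed:*

(a) *every port of level at least $5$;*

(b) *a port of level $4$ with $|K|=1$;*

(c) *any port with $|K|=1$, if the hole is pinned.*

*The completion colours at most two new vertices of level $4$, at most three of level $1$, and at most one of each other level.*

*Proof.* Suppose the hole is pinned at $a$. No vertex of $K$ except possibly the tip is adjacent to $a$. As long as the tip is not adjacent to $a$, it lies outside $R$ and has level at least 3, so we can take a descent step. When the tip first becomes adjacent to $a$, that vertex still has three colours, and the cut is complete.

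Now let the hole be basic. By Lemma 8(b), it suffices to reach a port of level 3 whose tip has one parent. It also suffices to reach the following situation.

> $(\dagger)$ A vertex $v_3$ can be coloured in two ways, each giving a port of level 3 with tip $v_3$. The only possible tight vertex of level 3 is a fixed vertex $t$ that forms a triangle with $v_3$ and a vertex of level 4.

Indeed, $t$ is adjacent to at most one parent of $v_3$. So if $v_3$ has several parents, it has an extreme parent not adjacent to $t$. Lemma 8(c) then applies for one of the two colours.

In case (b), any extreme parent of the tip gives $(\dagger)$.

In case (a), descend to level 5, with tip $v_5$. Let $v_4$ be an extreme parent of $v_5$. Let $w$ be the parent of $v_5$ adjacent to $v_4$, if there is one. If $v_4$ has an extreme parent $v_3$ not adjacent to $w$, a descent step to $v_4$ gives $(\dagger)$.

Otherwise $w$ exists. Since $w$ is adjacent to at most one parent of $v_4$, the vertex $v_4$ has a unique parent $v_3$, and $v_3$ is adjacent to $w$. If $v_3$ has only one parent, take two descent steps and we are done.

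If not, colour both $v_4$ and $w$. Their only common neighbours are $v_5$ and $v_3$. So a tight vertex of level 5 is adjacent to at most one of them; colour that one first and save it. Each has at most four coloured neighbours when its turn comes. Then give $v_3$ any of its at least three available colours.

Suppose a free vertex $y$ of level 4 now has three neighbours in $H$. As $v_4$ is extreme, these are $v_5,w,v_3$. Then $v_5v_4v_3y$ is a chordless 4-cycle bounding the four faces at $w$, contrary to Lemma 5(b). A free vertex of level 3 is not adjacent to $v_4$, so it can be tight only if it is the other common neighbour of $w$ and $v_3$. Thus $(\dagger)$ holds. ∎

## 5. Enclosing triangles

**Lemma 10.** *Let $T=a_1a_2a_3$ be the innermost enclosing triangle with no vertex of level $1$, if one exists. Then $T$ is the cycle of a pinned hole.*

*Proof.* We need a vertex of $T$ of level at most 3 at which all non-extendable colourings of $T$ agree.

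The triangle $T$ and the basic hole form a region. Let $r$ be the lowest level on $T$. Every colouring of $T$ gives a port of level $r$: take any vertex of $T$ of that level as $H$, and the opposite edge as the anchor. By Lemmas 7 and 9 and (1), we have $r\le3$.

**Case $r=3$.** Lemma 8(b),(c) gives the required vertex unless $|F|=3$ and every level-3 vertex of $T$ has two extreme parents, each having two parents and a second neighbour on $T$. Assume this is so.

Let $z_{ij}$ be the common neighbour of $a_i$ and $a_j$ inside $T$. It follows that all three vertices of $T$ have level 3, and that $z_{12},z_{13},z_{23}$ are distinct vertices of level 2. Their pairs of parents are the three edges of $R$.

Let $f$ be the common parent of $z_{12}$ and $z_{13}$. The 4-cycle $a_1z_{12}fz_{13}$ is not enclosing, because it misses a path from $x$ through a parent of $z_{23}$, then $z_{23}$, to $a_2$. By Lemma 5(b), $z_{12}z_{13}$ is an edge. By symmetry the three vertices $z_{ij}$ are pairwise adjacent. But then $z_{12}$ and $z_{13}$ have the three common neighbours $a_1,f,z_{23}$, a contradiction.

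**Case $r=2$.** By Lemma 8(a) and (1), we have $|F|=3$, at least two vertices of $T$ have level 2, and each such vertex has two parents. Their pairs of parents are distinct edges of $R$. Say $a_1$ has parents $f,f'$ and $a_2$ has parents $f',f''$.

Suppose $a_3$ has level 3. Take $H=\{a_1\}$ and the anchor $a_2a_3$. The vertices $f,f',f''$ have at least $3,2,3$ available colours, respectively. Colouring all three completes the port, unless a free vertex $y$ of level 2 is adjacent to $a_1,f,f''$.

In that case colour $f''$ so that $f'$ keeps two available colours, and defer $f$ and $f'$. The neighbours of $f$ are $a_1,y,f',f''$, and those of $f'$ are $a_1,a_2,f,f''$. So at the end we can colour $f$ and then $f'$. Thus every colouring of $T$ extends, contrary to (1).

Hence $a_3$ has parents $f'',f$, and $G'$ is an octahedron. A colouring of $T$ can fail only if it leaves the same 2-set $S$ at all of $f,f',f''$. Each of their lists then consists of $S$ and the colours of its two neighbours on $T$. Thus the colour of $a_1$ is the unique element of $(L(f)\cap L(f'))\setminus L(f'')$, and $a_1$ is the required vertex. ∎

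**Lemma 11.** *There is a basic or pinned hole $(R,F)$ such that every enclosing triangle lies in $G\langle R\rangle$.*

*Proof.* If the triangle $T$ of Lemma 10 does not exist, take the basic hole. Otherwise let $T$ be pinned at $a$, and let $R$ be the outermost enclosing triangle through $a$. A colouring of $R$ that uses the reduced list at $a$ extends as far as $T$ by (T), and then inside $T$. So $R$ is the cycle of a pinned hole.

If there were a further enclosing triangle outside $R$, the innermost one would form a region with this hole. By Lemmas 9(c) and 7, all its colourings would extend, contrary to (1). ∎

Fix this hole. Its cycle has levels at most 4, and every enclosing triangle has a vertex of level at most 3. Consequently $|C|\ge4$, and every triangle with levels between 4 and 15 bounds a face of $G$. Every enclosing cycle $C'$ with levels at least 5 forms a region with the hole. Lemmas 7 and 9 now give:

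> **(P)** In such a region, the colouring of any port of level at least 5, with at most five vertices of $H$ above level 5, extends to $G\langle C'\rangle$.

## 6. Starting the cut

We finish the proof by finding a port near $p_1p_2$. Two observations are used repeatedly.

> **(G)** Suppose an enclosing cycle avoids $b$ and has all levels at least 7, except possibly at one vertex $q$ with $\lambda(q)\ge6$. Then $q$ is a parent of $b$. The same holds for $b'$.

Indeed, a shortest path from $b$ to $x$ must meet the cycle.

> **(Q)** A 4-cycle with levels between 5 and 9 and a unique lowest vertex is not enclosing, and hence has a chord.

Otherwise colour it by $\varphi$. Let $H$ consist of its lowest vertex and one neighbour on the cycle, and let the opposite edge be the anchor. This is a port, so (P) contradicts (1).

**Lemma 12.** *Let a parent $q$ of $b$ have a neighbour $c\in V(C)\setminus\{b,p_2\}$. Then $x$ lies on the side of the path $bqc$ that contains $p_2$. The symmetric statement holds for $b'$.*

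*Proof.* Suppose not. Moving $c$ towards $b$ if necessary, we may assume that $x$ is inside a cycle $C'$ formed by a path $aqc$ and an arc of $C$. Here $a,c$ are consecutive neighbours of $q$ along $C-p_2$, and $a$ is nearer to $b$, possibly equal to it. Since $C'$ is not a triangle, $c$ is not adjacent to $b$.

Let $G_1$ be the side of $bqc$ containing $p_2$, and choose a 2-set $S\subseteq L(b)\setminus L(p_2)$. By (T), colour $G_1-b$ so that all neighbours of $b$ in it avoid $S$. Give $b$ the list consisting of $S$ and the colour of $q$.

Now $H=\{q,c\}$ is an open port of level 6 in $C'$. By (P), its colouring extends to $G\langle C'\rangle$. If $a\ne b$, colour the part cut off by $bqa$ using (T), with $qa$ precoloured. This colours $G$, a contradiction. ∎

Let $p_1p_2z$ be the bounded face at $p_1p_2$. Then $z\notin V(C)$, and $z$ is the only common neighbour of $p_1$ and $p_2$.

**Lemma 13.** *The only neighbours of $z$ on $C$ are $p_1$ and $p_2$.*

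*Proof.* Suppose $c$ is another. By symmetry, $x$ lies on the side of $p_1zc$ that does not contain $p_2$. Then $z$ is adjacent to $b$, either because $c=b$ or by (G). So $p_2$ has only the neighbours $p_1,z,b$, and Lemma 12 shows that $\lambda(z)\ne6$. Thus $\lambda(z)\ge7$.

Choose a 2-set $S\subseteq L(b)\setminus L(p_2)$, and precolour $z$ outside $S\cup L(p_1)\cup L(p_2)$. Give $b$ the list consisting of $S$ and the colour of $z$. Then $G-p_2$, with precoloured edge $p_1z$, is a smaller normal instance. Its colouring gives a colouring of $G$. ∎

### Case 1: $\lambda(z)=6$

Let $y_i$ be the second common neighbour of $p_i$ and $z$, and let $v$ be an extreme parent of $z$. Among the other vertices, only $y_1$ and $y_2$ have two neighbours in $\{p_1,p_2,z\}$, and none has three.

If $v$ is adjacent to at most one of $y_1,y_2$, colour $z$ and then $v$, saving that vertex if it is tight.

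If $v$ is adjacent to both, the neighbours of $z$ are exactly $p_1,p_2,y_2,v,y_1$. Colour $v$ so that $z$ keeps three colours, and defer $z$.

Either way, Lemma 13 shows that we have an open port of level 5 with $C'=C$. By (P), $G$ is colourable.

### Case 2: $\lambda(z)\ge7$

Assume by symmetry that $\lambda(p_2)\le\lambda(p_1)$. If $\lambda(p_2)=7$, put $h=p_2$ and $U=p_1p_2$. Otherwise $p_1$ and $p_2$ both have level 8, and we put $h=b$ and $U=p_1p_2b$.

Order the neighbours of $h$ through the interior of $C$, starting from its predecessor on $U$. Let $q$ be the first parent of $h$ in this order. Then $h$ is the only neighbour of $q$ on $U$.

**(i) If $h=p_2$, then $p_1$ and $q$ have no common neighbour outside $\{p_2,z\}$.**

For such a neighbour $t$, the 4-cycle $p_1p_2qt$ is chordless, and hence enclosing. By (Q), $\lambda(t)=6$. Colour the cycle by $\varphi$, with $H=\{p_2,q\}$ and the anchor $p_1t$. The only possible tight vertex precedes $q$ in the order at $p_2$, so it has level at least 7. This is a port of level 6, and (P) contradicts (1).

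Let $c$ be the last neighbour of $q$ on the path from $h$ to $b'$ in $C-p_1$. If $c=h$, put $C'=C$. Otherwise $hqc$ splits $G$ into two sides, bounded by cycles $C'$ and $C''$, with $p_1\in C'$.

The cycle $C'$ is enclosing. For $h=b$ this follows from Lemma 12. For $h=p_2$, statement (i) shows that $q$ is not adjacent to $b'$, so (G) shows that $C''$ is not enclosing.

**(ii) If $c\ne h$, every neighbour $t$ of $h$ inside $C'$ has level at least $7$ and is not adjacent to $c$.**

The first assertion follows from the choice of $q$. If $t$ were adjacent to $c$, the 4-cycle $hqct$ would have the parents of $q$ inside it. It would then be enclosing, contrary to (Q).

**(iii) $c\ne b'$.**

Otherwise $h=b$ and $C'=p_1p_2bqb'$. Colour $C'$ by $\varphi$, with the anchor $p_1p_2$ and $H=\{b,q,b'\}$. By (ii), no free vertex has three neighbours in $H$. The only possible tight vertex of level 6 is the common neighbour of $q$ and $b'$ inside $C'$. This is a port, and (P) contradicts (1).

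**Colouring $U$ and $q$.** Suppose first that $h=b$. No vertex $t$ off $C$ is adjacent to both $p_1$ and $b$. Indeed, by Lemma 13 the cycle $p_1p_2bt$ would be chordless, hence enclosing. It has all levels at least 7, which contradicts (G) for $b'$. Also $z$ is not adjacent to $q$, by (Q) applied to $p_2bqz$.

So, for either choice of $h$, no vertex off $C$ has three neighbours on $U$, and at most one neighbour of $q$ off $C$ has two. Colour $U$, and then colour $q$, saving that neighbour if necessary. If $c\ne h$, extend the colouring of $hq$ to $G\langle C''\rangle$ by (T); this colours $c$. Put $H=V(U)\cup\{q,c\}$.

**(iv) $H$ is an open cut in $C'$.**

The condition on the boundary follows from (iii), Lemma 4 and the choice of $c$. It remains to exclude, when $c\ne h$, a free vertex $t$ adjacent to $c$ and to two vertices of $V(U)\cup\{q\}$.

By (ii) and Lemma 13, such a vertex is adjacent to $q$ and to some $p\in V(U)\setminus\{h\}$. By (i), $h=b$, so $\lambda(t)\ge7$. Since $qct$ is a face, the cycle formed by the subpath of $U$ from $p$ to $b$ and the path $bqtp$ has the parents of $q$ inside it. It is therefore enclosing. By (G), $q$ is adjacent to $b'$, contrary to (iii).

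Let $v$ be an extreme parent of $q$.

**(v) $v$ has at most one tight neighbour.**

A tight neighbour $t$ has two neighbours in $H$, so it has level 6. In particular $t\ne z$.

Suppose $t$ is adjacent to a vertex of $U-h$. Then $h=p_2$, and that vertex is $p_1$. The vertex $t$ is not adjacent to $p_2$, and by (i) it is not adjacent to $q$. So it is adjacent to $c\ne h$. But then $tvqc$ is a chordless 4-cycle, contrary to (Q).

Hence, using (ii), $t$ is a common neighbour of $q$ and $c$. If $c\ne h$, there is only one such vertex inside $C'$. If $c=h$, one of the two common neighbours precedes $q$ in the order at $h$, so it does not have level 6. This proves (v).

Finally, colour $v$, saving its tight neighbour if it has one. We obtain an open port of level 5 with at most five coloured vertices above level 5. By (P), its colouring extends to $G\langle C'\rangle$. Together with the colouring of $G\langle C''\rangle$ when $c\ne h$, this colours $G$.

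Both cases give a contradiction, which proves Theorem 2. Theorem 1 is the case $W=\emptyset$. ∎
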